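\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{example}{\begin{exmp}\rm}{\end{exmp}}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\End}{{\rm End}}
\newcommand{\ad}{{\rm ad}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent0mm{\Large\bf Variation of Harmonic Forms\\
from a K\"ahler Identity}}

\bigskip

\bigskip

\bigskip

Fix a compact K\"ahler manifold $(X,\omega)$ of dimension $N$ and a closed
real $(1,1)$-form $v$. For small real $t$ the form $\omega_t=\omega+tv$ is
again K\"ahler. Write $*_t=*+tT_v+O(t^2)$ for its Hodge operator and
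$d^*_t=-{*_t}\,d\,{*_t}$ for its codifferential. If $\varphi$ is
$\omega$-harmonic, then $d{*\varphi}=0$ and therefore
\begin{equation}\label{defh}
d_t^*\varphi=-t\,h(v,\varphi)+O(t^2),\qquad\mbox{where}\quad
h(v,\varphi):=*dT_v(\varphi).
\end{equation}
So $\varphi$ stays harmonic to first order exactly when $h(v,\varphi)=0$.
In general it has to be corrected by $t\,dGh(v,\varphi)$, where $G$ is the
Green operator.

The map $h$ was introduced by Huybrechts, whose main theorem
\cite[Thm.\ 3.9]{Huy} computes it on the forms $\alpha\omega^j$ with
$\alpha$ primitive, harmonic, and of pure type. These span the space of
harmonic forms. The purpose of this note is to give a short proof of that
theorem, with all its constants (Thm.\ \ref{main}). We first prove it in
the following form (Prop.\ \ref{key}).

\bigskip

{\it Let $\alpha$ be a primitive harmonic form of pure type and of degree
$N-s$. Then $d^*(\alpha v)=\gamma_0+\gamma_1\omega$ with primitive forms
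$\gamma_0$, $\gamma_1$, and}
$$h(v,\alpha\omega^j)=j\,\gamma_0\,\omega^{j-1}-(s-j+1)\,\gamma_1\,\omega^j.$$

\bigskip

Huybrechts' criterion for $\alpha\omega^j$ to stay harmonic can be read off
from this (Cor.\ \ref{criterion}). His formula results from expressing
$\gamma_0$ and $\gamma_1$ through the primitive components of $\alpha v$.

The main work in \cite{Huy} is the computation of $T_v$. The primitive
decomposition of $\alpha\omega^j$ with respect to the deformed K\"ahler form
is determined first \cite[Prop.\ 1.6]{Huy}. The deformed Hodge operator is
then applied to its three summands, which yields four terms for
$T_v(\alpha\omega^j)$ \cite[Prop.\ 3.5]{Huy}, and these are differentiated
with the help of \cite[Lemma 3.7]{Huy}. Later the closed expression
$T_v=*[\Lambda,v\wedge\,\cdot\,]$ was proved by Wang \cite{Wang1},
\cite[Thm.\ 3.1]{Wang2}, by a calculation with primitive components, and by
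Dinew and Popovici \cite[Lemma 3.2]{DP}, who diagonalize $v$. It offers
another way to carry out the first two steps. We are not aware of a second
proof of the theorem itself in the literature.

Our observation is that $T_v$ need not be computed at all. The right hand
side of the K\"ahler identity $[L,d^*]=d^c$ does not depend on the metric.
Hence $d_t^*(\alpha\omega_t^j)=(d_t^*\alpha)\omega_t^j$ for all $t$ and all
$j$, and the derivative of this equation expresses $h(v,\alpha\omega^j)$ in
terms of the single unknown $h(v,\alpha)$. The unknown is found by taking
$j=s+1$, for which $\alpha\omega^j=0$. No formula for the variation of $*$,
of $\Lambda$, or of the primitive decomposition enters.

Sect.\ \ref{standard} lists the textbook facts that are used, all of which
concern a single K\"ahler form. Sect.\ \ref{variation} contains the proof.
It also shows that for primitive forms of degree $N$, where the statement in
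\cite{Huy} is ambiguous, a convention is needed (Example \ref{middle}).
Sect.\ \ref{contraction} is independent of the rest and treats the other
theorem of \cite{Huy}, the infinitesimal Jordan-Lefschetz property. No
result of \cite{DP,Huy,Wang1,Wang2} is assumed.

\section{Primitive forms and K\"ahler identities}\label{standard}

Exterior products are written by juxtaposition. Let $L$ be multiplication by
$\omega$ and $\Lambda$ its adjoint; a form is primitive if it is killed by
$\Lambda$. Let $C$ act on $(p,q)$-forms by $i^{p-q}$ and put $d^c=C^{-1}dC$.
The following facts can be found in \cite[Sect.\ 1.2 and 3.1]{Book} or in
\cite{Weil}. In {\bf i)}--{\bf iii)}, $\xi$ is a form of degree $k=N-\ell$.

\bigskip

{\bf i)} There is a primitive decomposition $\xi=\sum_{a\geq0}\xi_a\omega^a$,
and its summands are unique. For $\ell\geq0$, the equation
$\xi\omega^\ell=0$ implies $\xi=0$. For $\ell\geq-1$, the form $\xi$ is
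primitive if and only if $\xi\omega^{\ell+1}=0$.

\medskip

{\bf ii)} If $\xi$ is primitive, then
$\Lambda(\xi\omega^a)=a(\ell-a+1)\,\xi\omega^{a-1}$.

\medskip

{\bf iii)} (Weil's formula) If $\xi$ is primitive and $a+b=\ell$ with
$a,b\geq0$, then
$$*(\xi\omega^a)=(-1)^{\frac{k(k-1)}{2}}\,\frac{a!}{b!}\,C^{-1}(\xi)\,\omega^b.$$
This is the usual formula, rewritten by means of $C\xi=(-1)^kC^{-1}\xi$.

\medskip

{\bf iv)} (K\"ahler identities) $[L,d^*]=d^c$ and $[\Lambda,d^c]=d^*$.

\bigskip

A closed form of pure type is $d^c$-closed, and so are its products with
powers of $\omega$. Thus the first identity in {\bf iv)} gives
\begin{equation}\label{commute}
d^*(\xi\omega^j)=(d^*\xi)\,\omega^j\qquad
\mbox{for $\xi$ closed of pure type and $j\geq0$.}
\end{equation}

\begin{remark}\label{length}---
If $\xi$ has degree $N-\ell$ and $\xi\omega^{\ell+b}=0$, then $\xi_a=0$ for
all $a\geq b$ (cf.\ \cite[Lemma 1.4]{Huy}). This follows from {\bf i)}, since
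$\xi_a\omega^{\ell+a+b}=0$ by uniqueness and $\xi_a$ has degree
$N-(\ell+2a)$.
\end{remark}

\section{First variation of harmonic forms}\label{variation}

Throughout this section $\alpha$ is a primitive harmonic form of pure type
and of degree $m=N-s$, where $s\geq0$. Thus $\alpha\omega^{s+1}=0$, and all
the forms $\alpha\omega^j$ are harmonic by (\ref{commute}). The product
$\alpha v$ is closed and of pure type, so (\ref{commute}) also shows that
$d^*(\alpha v)$, which has degree $N-(s-1)$, is killed by $\omega^{s+1}$. By
Remark \ref{length} its primitive decomposition reads
$$d^*(\alpha v)=\gamma_0+\gamma_1\omega.$$
Terms with a factor $j\omega^{j-1}$ are understood to be zero for $j=0$.

\begin{proposition}\label{key}---
For all $j\geq0$ one has
$$h(v,\alpha\omega^j)=j\,\gamma_0\,\omega^{j-1}-(s-j+1)\,\gamma_1\,\omega^j.$$
\end{proposition}

\prf The hypothesis of (\ref{commute}) does not involve the metric. Hence
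$$d_t^*(\alpha\omega_t^j)=(d_t^*\alpha)\,\omega_t^j$$
for all small $t$. Comparing the coefficients of $t$ by means of
(\ref{defh}), we find
$-h(v,\alpha\omega^j)+j\,d^*(\alpha v\omega^{j-1})=-h(v,\alpha)\,\omega^j$.
By (\ref{commute}) this says
\begin{equation}\label{recursion}
h(v,\alpha\omega^j)=j\,\gamma_0\,\omega^{j-1}
+\bigl(h(v,\alpha)+j\gamma_1\bigr)\,\omega^j.
\end{equation}
Take $j=s+1$. As $\alpha\omega^{s+1}=0$ and $\gamma_0\omega^s=0$, what
remains is
$$\bigl(h(v,\alpha)+(s+1)\gamma_1\bigr)\,\omega^{s+1}=0.$$
The bracket has degree $N-(s+1)$, so it vanishes by {\bf i)}. Now insert
$h(v,\alpha)=-(s+1)\gamma_1$ into (\ref{recursion}).\qed

\bigskip

The deformation plays no further role, and it remains to pass to the
notation of \cite{Huy}. There one uses the primitive decompositions
$$\alpha v=\beta_0+\beta_1\omega+\beta_2\omega^2\qquad\mbox{and}\qquad
d\beta_1=\delta_0+\delta_1\omega.$$
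They have no further terms by Remark \ref{length}, because $\omega^{s+1}$
kills the primitive $m$-forms $\alpha$ and $\beta_1$, and with them
$\alpha v$ and $d\beta_1$.

For $s=0$ one has $\beta_0=0$ and $\beta_1\omega=0$, so that $\alpha v$ does
not determine $\beta_1$. In this case we define $\delta_0:=0$ and
$\delta_1:=-d\beta_2$. The latter form is primitive, as
$(d\beta_2)\omega^2=d(\alpha v)=0$, and it is the value of $\delta_1$ that is
used in the proofs of \cite[Thm.\ 3.9, Cor.\ 3.10]{Huy}.

\begin{theorem}[Huybrechts]\label{main}---
Suppose that $\alpha\omega^j$ is non-zero of type $(p,q)$, and put $n=p+q$.
Then
$$h(v,\alpha\omega^j)=\lambda_1\,{*(\delta_0\omega^{N-n+j})}
+\lambda_2\,{*(\delta_1\omega^{N-n+j+1})}.$$
Here $\lambda_1=\eta(N-n+2j)$ if $j>0$, $\lambda_1=0$ if $j=0$, and
$\lambda_2=-\eta(N-n+2j+2)$, with
$$\eta=(-1)^{\frac{(n-2j-2)(n-2j-1)}{2}}\ \frac{j!\,i^{p-q}}{(N-n+j)!}.$$
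\end{theorem}

\prf We have $m=n-2j$ and $s=N-n+2j$. Put $r=s-j=N-n+j\geq0$ and
$\delta_a'=i^{p-q}C^{-1}\delta_a$.

First, $d\beta_2=-\delta_1$. For $s=0$ this is the definition. For $s>0$
multiply
$$0=d(\alpha v)=d\beta_0+\delta_0\omega+(\delta_1+d\beta_2)\omega^2$$
by $\omega^{s-1}$. Since $\beta_0\omega^{s-1}=0$ and $\delta_0\omega^s=0$,
this leaves $(\delta_1+d\beta_2)\omega^{s+1}=0$, and {\bf i)} applies.

By {\bf ii)}, $\Lambda(\alpha v)=s\beta_1+2(s+1)\beta_2\omega$, and $C$ acts
on this form by $i^{p-q}$. As $d^c(\alpha v)=0$, the second identity in
{\bf iv)} gives
$$d^*(\alpha v)=-d^c\Lambda(\alpha v)=-s\,\delta_0'+(s+2)\,\delta_1'\,\omega.$$
Thus Prop.\ \ref{key} reads
$$h(v,\alpha\omega^j)=-s\,j\,\delta_0'\,\omega^{j-1}
-(s+2)(r+1)\,\delta_1'\,\omega^j.$$
This is the assertion, for by {\bf iii)}
$$\eta\,{*(\delta_0\omega^r)}=-j\,\delta_0'\,\omega^{j-1}\qquad\mbox{and}\qquad
\eta\,{*(\delta_1\omega^{r+1})}=(r+1)\,\delta_1'\,\omega^j.$$
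Indeed, the sign in $\eta$ equals the sign in {\bf iii)} for
$k=\deg\delta_1=m-1$ and is opposite to it for $k=\deg\delta_0=m+1$. For
$j=0$ the first equation holds because $\delta_0\omega^s=0$, and the value
of $\lambda_1$ is then immaterial.\qed

\bigskip

The relation $d\beta_2=-\delta_1$ is part of \cite[Lemma 3.7]{Huy}, where it
is also obtained by multiplying with powers of $\omega$. The use of the
second K\"ahler identity on a product appears, for the square of a primitive
$(1,1)$-form, in Wilson's paper \cite[Rem.\ 3.3]{Wilson}. Neither is needed
for the criterion \cite[Cor.\ 3.10]{Huy}, which follows from Prop.\
\ref{key} alone.

\begin{corollary}\label{criterion}---
One has $h(v,\alpha)=0$ if and only if $\alpha v\omega^s$ is harmonic. For
$1\leq j\leq s$ one has $h(v,\alpha\omega^j)=0$ if and only if $\alpha v$ is
harmonic.
\end{corollary}

\prf Both products are closed. By Prop.\ \ref{key} and {\bf i)}, the
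vanishing of $h(v,\alpha)$ is equivalent to that of
$\gamma_1\omega^{s+1}=d^*(\alpha v\omega^s)$. For $1\leq j\leq s$ the
vanishing of $h(v,\alpha\omega^j)$ is equivalent to $\gamma_0=\gamma_1=0$,
i.e.\ to $d^*(\alpha v)=0$.\qed

\begin{example}\label{middle}---
The convention for $s=0$ cannot be dropped. Let $X=E_1\times E_2$ be a
product of elliptic curves with flat K\"ahler forms $\theta_1$, $\theta_2$.
Take $\omega=\theta_1+\theta_2$, $\alpha=\theta_1-\theta_2$, and
$v=f\theta_1$, where $f$ is a non-constant real function on $E_1$. Then
$*_t\alpha=(1+tf)^{-1}\theta_2-(1+tf)\theta_1$, so that
$$h(v,\alpha)=-{*(df\wedge\omega)}\ne0.$$
On the other hand, $\alpha v=-\frac12f\omega^2$. Choosing $\beta_1=0$ and
reading off $\delta_1$ from $d\beta_1$ would predict $h(v,\alpha)=0$. With
$\delta_1=-d\beta_2=\frac12df$ and $\lambda_2=-2$ the theorem gives the
correct value.
\end{example}

\section{Contraction operators on cohomology}\label{contraction}

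The infinitesimal Jordan-Lefschetz property \cite[Thm.\ 2.2]{Huy} can also be
obtained by differentiating a commutator that does not depend on the metric.
We include the argument for completeness and claim no novelty for it: it is
standard $sl_2$-theory, and the statement follows as well from Wang's
formula for the derivative of $\Lambda$ \cite[Sect.\ 3.2]{Wang2}.

All operators now act on $H^*(X,\IC)$. Let $L_v$ be the product with $[v]$
and let $B$ act on $H^k(X,\IC)$ by $N-k$. The contraction operator
$\Lambda_t$ of the class $[\omega_t]$ is the unique solution of degree $-2$
of the linear equation $[\Lambda_t,L+tL_v]=B$. In particular it is smooth in
$t$, say $\Lambda_t=\Lambda+t\Lambda'+O(t^2)$.

\begin{theorem}[Huybrechts]---
The operators $\Lambda$ and $\Lambda_t$ commute to first order, i.e.\
$[\Lambda,\Lambda']=0$.
\end{theorem}

\prf Differentiating the equation gives $[L,\Lambda']=[\Lambda,L_v]$. Since
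$[L,L_v]=0$, it follows that $\ad(L)^2\Lambda'=-[B,L_v]=2L_v$ and
$\ad(L)^3\Lambda'=0$. Moreover, $[B,\Lambda']=2\Lambda'$. In a finite
dimensional $sl_2$-representation, a vector of $B$-weight $2$ that is killed
by $L^3$ is killed by $\Lambda$. Apply this to
$\Lambda'\in\End(H^*(X,\IC))$.\qed

\end{document}
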